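# Bootstrap percolation and amenability: a solution of the Balogh–Peres–Pete problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balogh, Peres and Pete asked whether a finitely generated group is amenable if and only if $k$-neighbour bootstrap percolation has critical probability 0 or 1 on all its Cayley graphs, for all $k$. We show that the answer is no. Substituting cliques for the sites of the square lattice gives a counterexample of quadratic growth. We also settle the two test cases proposed with the question. The lamplighter graph $\mathrm{DL}(2,2)$ is a second counterexample. On every Cayley graph of every nilpotent group, the critical probability is 0 or 1, and we determine which. This proves the conjecture of Balogh, Peres and Pete on the Heisenberg group. The "if" half of the proposed characterization is true.

## 1. Introduction

Let $G=(V,E)$ be a locally finite graph and let $k\ge1$. Start with a set $A\subset V$ of *seeds*, and repeatedly add every vertex that has at least $k$ neighbours in the current set. Call the final set $[A]_k$. Under $\mathbb P_p$, each vertex is a seed independently with probability $p$. Put
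$$p_c(G,k)=\inf\{p:\mathbb P_p([A]_k=V)>0\}.$$
All Cayley graphs in this paper are simple and undirected. Thus $S$ is a finite symmetric generating set with $1\notin S$, and $\mathrm{Cay}(\Gamma,S)$ joins $g$ to $gs$ for $s\in S$.

**Question (Balogh, Peres and Pete [3]).** Is a finitely generated group $\Gamma$ amenable if and only if $p_c(\mathrm{Cay}(\Gamma,S),k)\in\{0,1\}$ for every $S$ and every $k$?

### Previous results

* **Free abelian groups.** Van Enter [6], for $d=2$, and Schonmann [11] proved that $p_c(\mathbb Z^d,k)$ is 0 for $k\le d$ and 1 for $k>d$. Gravner and Griffeath treated all symmetric generating sets of $\mathbb Z^2$; see [3, §4]. General monotone rules on $\mathbb Z^d$ are now covered by the universality theory of Balister, Bollobás, Morris and Smith [1]. Some such rules have non-trivial critical probabilities [2, 11], but these are not $k$-neighbour rules on undirected Cayley graphs.
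* **Non-amenable groups.** A non-amenable $d$-regular graph has $p_c(G,\lceil d/2\rceil)>0$ [3, Theorem 1.4]. Revelle observed that a group with a non-abelian free subgroup has a Cayley graph and a threshold with $0<p_c<1$; see [3].
* **Diestel–Leader graphs.** For $q\le r$, it is noted in [3] that $p_c(\mathrm{DL}(q,r),k)$ is 1 for $k>r$ and lies in $(0,1)$ for $q<k\le r$. The latter range is empty in the amenable case $q=r$. Pete [10] lists $\mathrm{DL}(2,2)$ as unknown.
* **The Heisenberg group.** It is conjectured in [3] that its standard Cayley graphs $H_4$ and $H_6$, of degrees 4 and 6, satisfy $p_c(H_4,2)=p_c(H_6,3)=0$.

To our knowledge, the Question and both test cases have remained open.

### New results

**Theorem A.** The virtually abelian group $\Gamma=(\mathbb Z^2\rtimes\{\pm1\})\times\mathbb Z/2$ has Cayley graphs $G_4$ and $G_5$, of degrees 4 and 5, such that
$$0<1-(3/4)^{1/4}\le p_c(G_d,2)\le 1/2\qquad(d=4,5).$$

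This answers the Question in the negative. Degree 4 is the least possible for a counterexample (see §3).

**Theorem B.** For all $q,r\ge2$, we have $0<p_c(\mathrm{DL}(q,r),k)<1$ if and only if $2\le k\le\max(q,r)$. In particular, $0<p_c(\mathrm{DL}(2,2),2)<1$.

**Theorem C.** Let $\Gamma$ be an infinite finitely generated nilpotent group. Suppose that the generating set $S$ contains exactly $2m$ elements of infinite order. Then
$$p_c(\mathrm{Cay}(\Gamma,S),k)=\begin{cases}0,&k\le m,\\ 1,&k>m.\end{cases}$$
In particular, $p_c(H_4,2)=p_c(H_6,3)=0$.

The group in Theorem A has an abelian subgroup of index 2. By Theorem C, the property in the Question is therefore not even a commensurability invariant.

The other half of the Question follows quickly from [3] and a theorem of Thom [12].

**Proposition D.** Every finitely generated non-amenable group has a Cayley graph $G$ and a threshold $k$ with $0<p_c(G,k)<1$.

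### Origin of the ideas

Coupechoux and Lelarge [5], building on a model of Trapman [13], replace vertices of a random graph by cliques. They observe that a threshold process on the new graph projects to a process with a *different rule* on the old graph. The reason is that the external edges of a clique are attached to different vertices.

Theorem A applies this idea. We attach the external edges so that the undirected 2-neighbour rule projects to an *oriented* constraint on $\mathbb Z^2$, while the graph remains a Cayley graph. Oriented percolation then applies, as it does in Schonmann's oriented models [11].

Theorems B and C need further arguments. Theorem B uses a hierarchical grouping of seeds in the spirit of Gács [7]. Theorem C combines an induction on directions, like that of [11], with the doubling-of-variables device from the theory of viscosity solutions.

## 2. Forts

Fix $k$. A *fort* is a non-empty set $F$ in which every vertex has at most $k-1$ neighbours outside $F$. No vertex of a seed-free fort is ever added. Conversely, $V\setminus[A]_k$ is a fort if it is non-empty. Hence $[A]_k\ne V$ if and only if some fort is disjoint from $A$.

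We write $B(v,R)$ for a closed ball in the graph metric. The following facts are standard; see [3, §1].

**Lemma 1.** Let $G$ be infinite, connected and vertex-transitive, of degree $d$.

1. $\mathbb P_p([A]_k=V)\in\{0,1\}$.
2. If there is a finite fort, then $p_c(G,k)=1$.
3. If there is no finite fort, then $p_c(G,k)\le1-1/d$.

*Proof.* Part 1 follows from ergodicity of the product measure. In part 2 the fort has infinitely many disjoint copies, and for $p<1$ one of them is almost surely seed-free.

For part 3, every component of a fort is a fort, so it is infinite. If $d(1-p)<1$, a union bound shows that almost surely there is no infinite seed-free self-avoiding path. ∎

## 3. Clique substitution: proof of Theorem A

Write the elements of $\Gamma$ as $(x,\sigma,i)$, with $x\in\mathbb Z^2$, $\sigma\in\{+,-\}$ and $i\in\mathbb Z/2$. The product is
$$(x,\sigma,i)(y,\tau,j)=(x+\sigma y,\ \sigma\tau,\ i+j).$$
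Consider the five involutions
$$a=(e_1,-,0),\quad b=(e_2,-,0),\quad c=(0,-,0),\quad c'=(0,-,1),\quad z=(0,+,1).$$
The first four generate $\Gamma$, since $ac=(e_1,+,0)$, $bc=(e_2,+,0)$ and $cc'=z$. Let
$$G_4=\mathrm{Cay}(\Gamma,\{a,b,c,c'\}),\qquad G_5=\mathrm{Cay}(\Gamma,\{a,b,c,c',z\}).$$

Let $K_x$ be the set of four vertices with first coordinate $x$. It spans a clique in $G_5$ and a 4-cycle in $G_4$. Both graphs have the following two properties.

* **(I)** The vertex $(x,\sigma,i)$ is adjacent to both $(x,-\sigma,0)$ and $(x,-\sigma,1)$.
* **(II)** Its neighbours outside $K_x$ are exactly $(x+\sigma e_1,-\sigma,i)$ and $(x+\sigma e_2,-\sigma,i)$.

Take $k=2$. Call a path in $\mathbb Z^2$ *oriented* if each of its steps is $e_1$ or $e_2$.

**Lower bound.** Let $(x_n)_{n\in\mathbb Z}$ be an oriented path, and put $F=\bigcup_nK_{x_n}$. By (II), a vertex $(x_n,\pm,i)$ has two neighbours outside $K_{x_n}$, and one of them lies in $K_{x_{n\pm1}}$. So $F$ is a fort.

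Call $x$ open if $K_x$ contains no seed. Sites are open independently with probability $(1-p)^4$. The critical probability of oriented site percolation on $\mathbb Z^2$ is at most $3/4$ (Liggett [9]).

Suppose that $(1-p)^4>3/4$. Given that the origin is open, the events that it has an infinite open forward path and an infinite open backward path are independent. Each has positive probability. So a seed-free fort exists with positive probability, and Lemma 1(1) gives $\mathbb P_p([A]_2=V)=0$.

**Upper bound.** Let $F$ be any fort. Of any two neighbours of a vertex of $F$, at least one lies in $F$. By (I), $F$ contains a vertex of sign $+$.

Starting there, we can walk forever inside $F$. From a vertex of sign $+$ we use one of the two edges in (II). From a vertex of sign $-$ we use one of the two edges in (I). The projection to $\mathbb Z^2$ advances by $e_1$ or $e_2$ every two steps, so the walk is self-avoiding.

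From a given vertex there are $2^n$ such walks of length $n$. Each is seed-free with probability $(1-p)^{n+1}$. Hence for $p>1/2$ there is almost surely no seed-free fort. ∎

**Degree 4 is optimal.** Let $G$ be an infinite amenable Cayley graph of degree at most 3. Clearly $p_c(G,1)=0$. For $k\ge2$, any cycle is a finite fort. If there is no cycle, then $G$ is an amenable regular tree, hence a line, and two adjacent vertices form a fort. In either case $p_c(G,k)=1$.

## 4. Diestel–Leader graphs: proof of Theorem B

Let $T_q$ be the tree in which every vertex has one parent and $q$ children. Give it an integer height function $h$ that increases by 1 from parent to child. Write $x'\succeq x$ if $x'$ equals $x$ or is a descendant of $x$.

The graph $\mathrm{DL}(q,r)$ has vertex set
$$\{(x,y)\in T_q\times T_r:h(x)+h(y)=0\}.$$
Two vertices are adjacent if they are adjacent in both coordinates. The graph is connected and vertex-transitive, and $\mathrm{DL}(q,q)$ is a Cayley graph of the amenable group $(\mathbb Z/q)\wr\mathbb Z$ [14].

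Put $h(x,y)=h(x)$. Each vertex has $q$ neighbours one unit higher and $r$ neighbours one unit lower. Let $\Delta=q+r$, so that $|B(v,R)|\le\Delta^{R+1}$.

We will cover the seeds by finite boxes with well separated boundaries. The process cannot leave the union of such boxes.

### 4.1 Boxes

Let $v=(x,y)$, and let $a<b$ be integers with $a\le h(v)\le b$. Define $x_0$ and $y_0$ by $x\succeq x_0$, $h(x_0)=a$ and $y\succeq y_0$, $h(y_0)=-b$. The *box* $Q(v;a,b)$ is the finite set of vertices $(x',y')$ with $x'\succeq x_0$ and $y'\succeq y_0$. Its heights lie in $[a,b]$. Its two *faces* are its subsets of height $a$ and of height $b$.

**Lemma 2.** Let $Q=Q(v;a,b)$.

1. Every neighbour of a vertex of $Q$ that has height in $[a,b]$ belongs to $Q$. Thus only face vertices have neighbours outside $Q$. Also $B(v,R)\subset Q$ whenever $a\le h(v)-R$ and $b\ge h(v)+R$.
2. A vertex outside $Q$ has at most one neighbour in $Q$.
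3. The diameter of $Q$ is at most $2(b-a)$.

*Proof.* A step leaves $Q$ only by moving from $x_0$ to its parent or from $y_0$ to its parent. This gives part 1.

An outside vertex adjacent to $Q$ therefore has height $b+1$ or $a-1$. In the first case, only one of its lower neighbours has second coordinate $y_0$. The second case is symmetric. This gives part 2.

Every bottom vertex $(x_0,y')$ is joined to every top vertex $(x',y_0)$ by a path of increasing height. Every vertex of $Q$ lies on such a path. Given $u,w\in Q$ with $h(u)\ge h(w)$, go from $u$ up to the top face, then down to a bottom vertex below $w$, then up to $w$. The length is
$$(b-h(u))+(b-a)+(h(w)-a)\le2(b-a).\qquad∎$$

### 4.2 Clusters

Set $M=40$ and $\ell_n=10^4\cdot20^n$. We define clusters recursively.

* A *cluster of level 0 with centre $v$* is the set $\{v\}$.
* A *cluster of level $n+1$ with centre $v$* is a union of $M$ disjoint clusters of level $n$ whose centres lie in $B(v,17\ell_n)$.

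A centre need not belong to its cluster. By induction, a cluster of level $n$ with centre $v$ has $M^n$ vertices and lies in $B(v,\ell_n)$.

**Lemma 3.** Fix a vertex $o$, and let $p\le\frac13\Delta^{-45\ell_0}$. With probability at least $1/2$, there is no $n\ge0$ for which $A$ contains a cluster of level $n$ with centre in $B(o,8\ell_n)$.

*Proof.* Let $c_n$ be the number of clusters of level $n$ with a given centre. Then $c_0=1$ and $c_{n+1}\le(\Delta^{18\ell_n}c_n)^M$. Hence
$$M^{-n}\log_\Delta c_n\le\sum_{j<n}18\ell_jM^{-j}\le36\ell_0.$$
Also $|B(o,8\ell_n)|\le\Delta^{9\ell_0M^n}$. So the probability that $A$ contains such a cluster is at most
$$\sum_{n\ge0}(\Delta^{45\ell_0}p)^{M^n}\le\sum_{j\ge1}3^{-j}=\tfrac12.\qquad∎$$

**Lemma 4.** Let $A'$ be finite and let $o\in[A']_2$. Then, for some $n$, the set $A'$ contains a cluster of level $n$ with centre in $B(o,8\ell_n)$.

*Proof.* **Step 1: grouping the seeds.** Start with the partition of $A'$ into clusters of level 0. Whenever some ball $B(v,17\ell_n)$ contains the centres of $M$ current clusters of level $n$, merge these into one cluster of level $n+1$ with centre $v$. Each merger reduces the number of clusters, so the procedure stops. The final partition satisfies:

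$(*)$ For all $v$ and $n$, fewer than $M$ of its clusters of level $n$ have their centre in $B(v,17\ell_n)$.

**Step 2: choosing boxes.** Process the final clusters in order of non-increasing level. To a cluster of level $n$ with centre $v$ we assign a box $Q(v;a,b)$ such that:

* (i) both $h(v)-a$ and $b-h(v)$ lie in $[\ell_n,2\ell_n]$;
* (ii) its faces are at distance greater than $2^{n+1}$ from the faces of all earlier boxes.

By Lemma 2, condition (i) gives
$$B(v,\ell_n)\subset Q(v;a,b)\subset B(v,8\ell_n).\tag{1}$$

We show that such a choice exists. Call an earlier box *relevant* if one of its faces meets $B(v,9\ell_n)$. Since $\ell_n\ge2^{n+1}$, inclusion (1) shows that only relevant boxes can violate (ii). We bound their number in two ways.

First, a relevant box has some level $j\ge n$, and its centre is within $9\ell_n+8\ell_j\le17\ell_j$ of $v$. By $(*)$, there are fewer than $M$ relevant boxes of each level.

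Second, at most one relevant box has a level $j$ with $2^{j+1}\ge18\ell_n$. Two such boxes would have faces within distance $18\ell_n$ of each other, contradicting (ii) for the later one.

Hence there are at most $M\log_2(18\ell_n)+1$ relevant boxes. Each of their faces lies at a single height. Forbid all heights within $2^{n+1}$ of these heights. The number of forbidden heights is at most
$$2(2^{n+2}+1)\bigl(40\log_2(18\ell_n)+1\bigr)\le\ell_n.$$
To check this inequality, note that at $n=0$ the left side is less than 7000. When $n$ increases by 1, the left side grows by a factor of at most 4, and the right side by a factor of 20.

Condition (i) allows $\ell_n+1$ values for each of $a$ and $b$. Choose values that are not forbidden. Graph distance is at least the difference in height, so (ii) holds.

**Step 3: the union of the boxes is closed.** Let $U$ be this union. It contains $A'$ by (1). Suppose that $w\notin U$ has two neighbours in $U$. By Lemma 2, they lie on faces of two different boxes. These faces are then within distance 2 of each other, contradicting (ii).

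Thus $[A']_2\subset U$. In particular $o$ lies in one of the boxes, and (1) finishes the proof. ∎

### 4.3 Conclusion

If $o\in[A]_2$, then $o\in[A']_2$ for some finite $A'\subset A$. By Lemmas 3 and 4, $\mathbb P_p(o\in[A]_2)\le1/2$ for $p\le\frac13\Delta^{-45\ell_0}$. Lemma 1(1) and monotonicity in $k$ now give $p_c(\mathrm{DL}(q,r),k)>0$ for all $k\ge2$.

In a finite non-empty set, a highest vertex has at least $q$ outside neighbours, and a lowest vertex has at least $r$. So for $k\le\max(q,r)$ there is no finite fort, and $p_c<1$. For $k>\max(q,r)$ every box is a finite fort, and $p_c=1$. Finally, $p_c=0$ for $k=1$. This proves Theorem B. ∎

## 5. Nilpotent groups: proof of Theorem C

In §5.1 and §5.2, $\Gamma$ is a non-trivial torsion-free nilpotent group generated by $S$. We write $|g|$ for word length. For a symmetric set $T\subset S$, let $B_T(x,N)$ be the set reached from $x$ by at most $N$ steps from $T$. Thus $B=B_S$.

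Call $g\in F$ *$T$-balanced in $F$* if $gs\in F$ and $gs^{-1}\in F$ for some $s\in T$. When $k\le|S|/2$, every vertex of a fort is $S$-balanced in that fort.

### 5.1 Near a large hole, one generator is not needed

**Lemma 5.** Let $\gamma=1/(4|S|+4)$. There is $\rho_0$ with the following property. Let $F\subset\Gamma$ be finite and non-empty, let $y\in\Gamma$, and suppose that $\rho=\mathrm{dist}(y,F)\ge\rho_0$. Suppose that every element of $F\cap B(y,3\rho)$ is $S$-balanced in $F$.

Then there are $x\in F\cap B(y,2\rho)$ and a symmetric set $T\subsetneq S$ such that every element of $F\cap B_T(x,\lfloor\rho^\gamma\rfloor)$ is $T$-balanced in $F$.

We use standard coordinates on $\Gamma$. Embed $\Gamma$ as a lattice in its real Mal'cev completion, and let $c$ be the nilpotency class. Take exponential coordinates $\xi_1,\dots,\xi_n$ in a basis adapted to the lower central series, with weights $\nu_i\in\{1,\dots,c\}$. In *weighted degrees* of polynomials, $\xi_i$ has degree $\nu_i$. We need two facts.

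* **(M1)** By the Baker–Campbell–Hausdorff formula, $\xi_i(gh)=\xi_i(g)+\xi_i(h)+P_i(\xi(g),\xi(h))$. Every monomial of the polynomial $P_i$ involves both $g$ and $h$ and has total weighted degree at most $\nu_i$.
* **(M2)** By Guivarc'h's theorem [8] (see also [4]), balls in $\Gamma$ grow polynomially, and there is $C_0\ge1$ such that for all $g\in\Gamma$,
$$C_0^{-1}|g|\le\max_i|\xi_i(g)|^{1/\nu_i}\le C_0|g|.$$

Write $\partial_sf(g)=f(gs)-f(g)$. By (M1), for fixed $s$, both $\xi_i(sw)-\xi_i(w)$ and $\xi_i(ws)-\xi_i(w)$ are polynomials in $\xi(w)$ of weighted degree at most $\nu_i-1$. They are equal when $\nu_i=1$. It follows that $\partial_s$ lowers the weighted degree of any polynomial by at least one.

*Proof of Lemma 5.* By translation, assume that $y=1$. All constants depend only on $\Gamma$, $S$ and the chosen coordinates, and $\rho$ is sufficiently large.

**Step 1: a penalty function.** For a constant $\delta\in(0,1)$ chosen below, put
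$$\delta_j=\delta^{3^{c-j}},\qquad R_j=\delta_j\rho,\qquad \Psi(w)=\sum_{i=1}^n\left(\frac{\xi_i(w)}{R_{\nu_i}^{\nu_i}}\right)^2.$$
For large $\rho$ we have $1\le R_1\le\dots\le R_c=\delta\rho$.

Suppose that $\Psi(w)\le1$, so that $|\xi_i(w)|\le R_{\nu_i}^{\nu_i}$ for all $i$. Let $s\in S$, and consider a coordinate of weight $\nu_i=j\ge2$. The two increments $\xi_i(sw)-\xi_i(w)$ and $\xi_i(ws)-\xi_i(w)$ have weighted degree at most $j-1$, so they involve only coordinates of weight at most $j-1$. They are therefore at most $C_1R_{j-1}^{j-1}$ in absolute value, where $C_1\ge1$ does not depend on $\delta$ or $\rho$. Moreover,
$$\frac{R_{j-1}^{j-1}}{R_j^j}\le\frac{R_{j-1}}{R_j^2}=\frac{\delta_j}{\rho}\le\frac\delta\rho.$$

Fix $\delta=\min\{1/(2C_0),\,1/(16nC_1)\}$. The $i$th terms of $\Psi(sw)$ and $\Psi(ws)$ have the form $(\theta+e)^2$ and $(\theta+e')^2$, where $|\theta|\le1$ and $|e|,|e'|\le C_1\delta/\rho\le1$. So they differ by at most $8C_1\delta/\rho$. The terms of weight 1 agree exactly. Together with (M2), this gives
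$$\Psi(w)\le1\ \Longrightarrow\ |w|\le\frac\rho2\ \text{ and }\ |\Psi(sw)-\Psi(ws)|\le\frac1{2\rho}\ \text{ for all }s\in S.\tag{2}$$

Next, $\partial_t\partial_s(\xi_i^2)$ has weighted degree at most $2\nu_i-2$. By (M2), there is a constant $C_2>0$ such that
$$|\partial_t\partial_s\Psi(w)|\le\eta:=C_2\rho^{-2}\qquad(|w|\le2\rho,\ s,t\in S).\tag{3}$$

**Step 2: touching $F$ at a point of non-zero gradient.** Choose $(x,u)\in F\times\Gamma$ to minimize
$$\Phi(x,u)=\frac{|u|}{\rho}+\Psi(u^{-1}x).$$
Sublevel sets are finite, so a minimum exists. It is at most 1, since we may take $x=u$ to be a point of $F$ of length $\rho$.

Put $w=u^{-1}x$. Then $|u|\le\rho$ and $\Psi(w)\le1$. By (2), $|w|\le\rho/2$, so $|x|\le3\rho/2$. Since $|x|\ge\rho$, we also have $u\ne1$.

Choose $s_0\in S$ with $|us_0^{-1}|=|u|-1$. The inequality $\Phi(x,us_0^{-1})\ge\Phi(x,u)$ says that $\Psi(s_0w)-\Psi(w)\ge1/\rho$.

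Define $f(g)=\Psi(u^{-1}g)$. Minimality, (2) and (3) give, respectively,
$$f(g)\ge f(x)\quad\text{for all }g\in F,\tag{4}$$
$$\partial_{s_0}f(x)\ge\frac1{2\rho},\tag{5}$$
$$|\partial_sf(gt)-\partial_sf(g)|\le\eta\quad\text{for }g\in B(x,\rho),\ s,t\in S.\tag{6}$$

**Step 3: separating steep and flat generators.** Let
$$\lambda_s=\max\{|\partial_sf(x)|,\,|\partial_{s^{-1}}f(x)|\}.$$
Since $\partial_{s^{-1}}f(x)=-\partial_sf(xs^{-1})$, estimate (6) gives $|\partial_sf(x)+\partial_{s^{-1}}f(x)|\le\eta$. Consequently
$$\min\{\partial_sf(x),\,\partial_{s^{-1}}f(x)\}\le-\lambda_s+\eta.\tag{7}$$

Put $N=\lfloor\rho^\gamma\rfloor$ and $\eta_j=(4N^2)^j\eta$. By the choice of $\gamma$, we have $\eta_{|S|+1}=O(\rho^{-3/2})$. So $\eta_{|S|+1}<1/(2\rho)$ for large $\rho$.

One of the $|S|+1$ disjoint intervals $(\eta_j,\eta_{j+1}]$, $0\le j\le|S|$, contains no $\lambda_s$. Fix such a $j$, and let $T=\{s\in S:\lambda_s\le\eta_j\}$. This set is symmetric, and $s_0\notin T$ by (5).

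Let $g\in F\cap B_T(x,N)$. Take a path from $x$ to $g$ of at most $N$ steps from $T$. By (6), each step changes $f$ by at most $\eta_j+N\eta$. Hence $f(g)\le f(x)+2N^2\eta_j$.

If $s\in S\setminus T$, then $\lambda_s>4N^2\eta_j$. By (6) and (7),
$$\min\{f(gs),f(gs^{-1})\}\le f(g)-\lambda_s+(N+1)\eta<f(x),$$
where we used $(N+1)\eta\le2N^2\eta_j$. By (4), at least one of $gs$ and $gs^{-1}$ lies outside $F$.

On the other hand, $|g|\le3\rho$, so $g$ is $S$-balanced in $F$. It is therefore $T$-balanced in $F$. ∎

### 5.2 Balanced sets cannot avoid random seeds

Fix $p>0$, and let $N\ge1$. Say that $x$ is *$(T,N)$-blocked* if there is a set $F$ with
$$x\in F\subset B_T(x,N)\setminus A$$
such that every element of $F\cap B_T(x,N-1)$ is $T$-balanced in $F$.

This event is decreasing in $A$ and depends only on $A\cap B_T(x,N)$. Its probability $\pi_T(N)$ does not depend on $x$. Restricting $F$ to a smaller ball shows that $\pi_T(N)$ is non-increasing in $N$.

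Call a function of $N$ *rapidly decreasing* if it is $O(N^{-\alpha})$ for every $\alpha>0$.

**Lemma 6.** The function $\pi_S(N)$ is rapidly decreasing.

*Proof.* We use induction on $|S|$, over all torsion-free nilpotent groups. No element is $\varnothing$-balanced, so $\pi_\varnothing=0$. Applying the induction hypothesis in the subgroup $\langle T\rangle$, we may assume that $\pi_T$ is rapidly decreasing for every symmetric $T\subsetneq S$.

For an integer $\rho\ge1$, call $(y,\rho)$ *bad* if some $x\in B(y,2\rho)$ is $(T,\lfloor\rho^\gamma\rfloor)$-blocked for some symmetric $T\subsetneq S$. This event is decreasing and depends only on $A\cap B(y,3\rho)$. By a union bound and polynomial growth, its probability $\beta(\rho)$ is rapidly decreasing. Fix an integer $\rho_1\ge\max(\rho_0,1)$ with $\sum_{\rho\ge\rho_1}\beta(\rho)\le1/2$.

Let $L\ge\rho_1$ be an integer. Since $\Gamma$ is infinite, we can choose $y_1,\dots,y_L$ with $|y_j|=7Lj$. Let $E_j$ be the event that $B(y_j,\rho_1)\subset A$ and that $(y_j,\rho)$ is not bad for any $\rho\in[\rho_1,L]$.

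The events $E_j$ depend on the disjoint balls $B(y_j,3L)$, so they are independent. Each is an intersection of two increasing events. Harris's inequality gives
$$\mathbb P_p(E_j)\ge\kappa:=\tfrac12p^{|B(1,\rho_1)|}>0.$$

Suppose that the identity is $(S,29L^2)$-blocked, with witness $F$, and that some $E_j$ occurs. Put $\rho=\mathrm{dist}(y_j,F)$. Since $F$ avoids $A$ and contains the identity, $\rho_1<\rho\le7L^2$. Hence $B(y_j,3\rho)\subset B(1,28L^2)$, and Lemma 5 applies.

With $x$ and $T$ from that lemma, the set $F\cap B_T(x,\lfloor\rho^\gamma\rfloor)$ shows that $(y_j,\rho)$ is bad. Since $E_j$ occurs, we must have $\rho>L$. We conclude that
$$\pi_S(29L^2)\le(1-\kappa)^L+L\sum_{\rho>L}\beta(\rho).$$
The right side is rapidly decreasing in $L$. Monotonicity of $\pi_S$ completes the induction. ∎

**Corollary 7.** For every $p>0$, almost surely there is no non-empty set $F\subset\Gamma\setminus A$ all of whose elements are $S$-balanced in $F$.

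*Proof.* An element of such a set is $(S,N)$-blocked for every $N$. By Lemma 6, this has probability zero for each of the countably many elements of $\Gamma$. ∎

### 5.3 Conclusion

Now let $\Gamma$ be any infinite finitely generated nilpotent group. Its torsion elements form a finite normal subgroup $\Theta$, and $\bar\Gamma=\Gamma/\Theta$ is non-trivial and torsion-free. The set $S_\infty=S\setminus\Theta$ consists of $m\ge1$ disjoint pairs $\{s,s^{-1}\}$. Its image $\bar S$ generates $\bar\Gamma$ and does not contain the identity.

**The case $k\le m$.** Let $\bar A$ be the set of cosets of $\Theta$ that are contained in $A$. Each coset belongs to $\bar A$ independently with probability $p^{|\Theta|}$.

Suppose that $F$ is a seed-free fort. Each $g\in F$ has fewer than $m$ neighbours outside $F$, so $gs,gs^{-1}\in F$ for some $s\in S_\infty$. Thus the image $\bar F$ avoids $\bar A$, and all its elements are $\bar S$-balanced in $\bar F$. By Corollary 7, this has probability zero for every $p>0$. Hence $p_c=0$.

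**The case $k>m$.** For a finite union $W$ of cosets of $\Theta$, let $e(W)$ be the number of $S_\infty$-edges inside $W$. Preimages of Følner sets of $\bar\Gamma$ satisfy $e(W)/|W|\to m$. So we can choose a finite union of cosets $W$ that is minimal subject to
$$e(W)>(m-1)|W|.$$
This set is non-empty.

No $S_\infty$-edge lies within a coset. By normality of $\Theta$, the number of $S_\infty$-neighbours in $W$ is constant on each coset. If this number were at most $m-1$ on some coset in $W$, deleting that coset would preserve the strict inequality, contradicting minimality.

So each vertex of $W$ has at least $m$ of its $2m$ $S_\infty$-neighbours in $W$. Its neighbours through $S\cap\Theta$ also lie in $W$. It therefore has at most $m\le k-1$ neighbours outside $W$. Thus $W$ is a finite fort, and $p_c=1$ by Lemma 1. This proves Theorem C. ∎

## 6. Non-amenable groups: proof of Proposition D

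Thom [12, Theorem 1] proved the following. For every finitely generated non-amenable group and every $\varepsilon>0$, there is a finite symmetric generating set $S'$ whose adjacency operator on $\ell^2$ has norm less than $\varepsilon|S'|$.

Take $\varepsilon=1/8$, and put $S=S'\setminus\{1\}$, $d=|S|$ and $G=\mathrm{Cay}(\Gamma,S)$. Deleting loops does not increase the norm, and $|S'|\le2d$. So the adjacency operator of $G$ has norm at most $d/4$. Applying this to indicator functions shows that at least $\frac34d|F|$ edges leave every finite set $F$.

Let $k=\lceil d/2\rceil$. At most $(k-1)|F|<d|F|/2$ edges leave a finite fort $F$. Hence there is no finite fort, and $p_c(G,k)<1$ by Lemma 1. Since $G$ is $d$-regular and non-amenable, [3, Theorem 1.4] gives $p_c(G,k)>0$. ∎
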